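\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf A Volterra binary Darboux transformation and the general solution of the KdV hierarchy with self-consistent sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A binary Darboux transformation whose spectral parameter is a Volterra operator is constructed for the KdV hierarchy with self-consistent sources. It adds $m$ sources to any solution, contains $2m$ arbitrary functions of time and is expressed by a Fredholm determinant. It is proved to be a bijection, locally in time, so every solution with sources comes from exactly one solution without sources. The solutions produced by finite Darboux transformations are shown to obey one additional differential constraint per source. For a real bounded seed, a necessary and sufficient condition for the absence of poles on the whole line is found. This leads to global solutions with a source $|\phi|^2$ at an arbitrary real energy, which may lie in the continuous spectrum.
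\end{abstract}

\section{Introduction}

The KdV equation with self-consistent sources models a long wave driven by short waves \cite{mel88,mel90,leon}. It has been integrated by spectral methods for decaying, steplike and periodic potentials \cite{mel88,mel90,lzm,uk,gt}. Zeng, Ma and Shao \cite{zms} found a binary Darboux transformation (DT) that raises the number of sources in the $n$-th KdV equation by one, and obtained the multi-soliton solutions by repeating it. For the KdV equation, Zeng, Shao and Xue \cite{zsx} inserted one arbitrary function of time for each new source, and further explicit solutions followed \cite{ma,lyz}. Chvartatskyi, Dimakis and M\"uller-Hoissen \cite{cdm} explained such transformations by a deformation of the matrix potential in the binary DT, and observed that they can be inverted on a class of solutions.

These transformations are finite, in the sense that their Darboux matrices are rational in the spectral parameter. A source, however, solves a second order equation in $x$, so one expects it to carry two arbitrary functions of time. To our knowledge it was not known which solutions the finite transformations miss, or whether some DT gives all solutions.

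We answer both questions for every member of the hierarchy, by replacing the finite determinant of \cite{zms,zsx} with a Fredholm determinant over the elapsed time interval. The results are the following.
\begin{itemize}
\item[(i)] The new transformation takes a solution with $N$ sources and $2m$ arbitrary functions of time to a solution with $N+m$ sources (Theorem 4.1).
\item[(ii)] Locally in time, every solution arises in this way exactly once, and the values of the new sources and of their $x$-derivatives on a line $x=0$ can be prescribed freely (Theorems 5.1 and 5.2).
\item[(iii)] Each source at a simple pole of its own has an invariant $\sigma_j(t)$, which can be any function. The finite transformations reach only solutions with $\sigma_j\equiv0$, and for nonvanishing sources they reach all of these (Theorem 5.3).
\item[(iv)] For a real bounded seed we determine exactly which data give no poles on the whole line (Theorems 6.1 and 6.2). We deduce global existence for a source at any real energy (Corollary 6.1).
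\end{itemize}

Several tools are borrowed. Darboux matrices in transfer function form, governed by an operator identity, belong to the methods of L.~A.~Sakhnovich \cite{lsakh} and A.~L.~Sakhnovich \cite{asakh}; see also Marchenko \cite{mar}. Triangular operators and their truncations go back to Liv\v{s}ic, Brodskii and Krein (see \cite{gk}). The use of factorization is that of the dressing method \cite{sw}, and (ii) is close in spirit to Krichever's d'Alembert formula for chiral fields \cite{kri}. Li and Miller \cite{lm} treat the sharp-line Maxwell--Bloch system with a contour around an essential singularity, as we do here. Rybkin \cite{ryb} has a continuous binary DT of another kind, which changes the negative spectrum of a source-free solution. In (iv) we rely on the inverse theorem of de Branges \cite{db,rem}.

Section 2 fixes the Lax matrices and proves a lemma on gauge transformations. The Darboux matrix is built in section 3 and applied to the hierarchy in section 4. Section 5 contains the inverse transformation, and section 6 deals with regularity on the line.

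\section{The KdV hierarchy with sources and its Lax matrices}

The normalization is that of \cite{zms}. Put
$$U=\begin{pmatrix}0&1\\-\la-u&0\end{pmatrix},\quad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
V[B]=\begin{pmatrix}-\frac12B_x&B\\-\frac12B_{xx}-(\la+u)B&\frac12B_x\end{pmatrix}.$$
For a $2\times2$ matrix $X$ we have $X^\top J=-JX$ if $\operatorname{tr}X=0$, and $X^\top JX=(\det X)J$ in general. A comparison of entries shows that a traceless $V$ with $V_{12}=B$ satisfies $U_t-V_x+[U,V]=0$ if and only if
\begin{equation}\label{zc}
V=V[B],\qquad u_t=\mathcal LB\equiv\tfrac12B_{xxx}+2(\la+u)B_x+u_xB .
\end{equation}

There is exactly one formal series $b(u)=\la^{-1}+b_2\la^{-2}+\cdots$ with
\begin{equation}\label{b}
\det V[b]\equiv\tfrac12bb_{xx}-\tfrac14b_x^2+(\la+u)b^2=\la^{-1}.
\end{equation}
Its coefficients are $b_2=-\frac12u$, $b_3=\frac18(u_{xx}+3u^2)$, and so on. Differentiating (\ref{b}) gives $\mathcal Lb=0$. Hence $P=V[b]$ is the only traceless formal solution of $P_x=[U,P]$ with $\det P=\la^{-1}$ and $P_{12}=\la^{-1}+O(\la^{-2})$.

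Let $K_n[u]=-2b_{n+2,x}$, so that $K_1=-\frac14(u_{xxx}+6uu_x)$. The $n$-th KdV equation with sources of degree $N$ is
\begin{equation}\label{kdv}
u_t=K_n[u]-2\alpha\,\p_x\sum_{j=1}^N\phi_j^2,\qquad
\phi_{j,xx}+(\la_j+u)\phi_j=0 ,
\end{equation}
where $\alpha\ne0$ and the constants $\la_j$ need not be distinct. Unless otherwise stated, solutions are smooth complex functions on $\mathcal I\times[0,T]$, where $\mathcal I$ is an interval containing $0$.

Given the Schr\"odinger equations, the first equation in (\ref{kdv}) is (\ref{zc}) for
$$B=(\la^{n+1}b)_+-\alpha\sum_{j=1}^N\frac{\phi_j^2}{\la-\la_j},$$
where $(\cdot)_+$ is the polynomial part. We call $U$ and $V=V[B]$ the Lax matrices. With $v_j=(\phi_j,\phi_{j,x})^\top$,
\begin{equation}\label{V}
V=\text{polynomial in }\la\;+\;\alpha\sum_{j=1}^N\frac{v_jv_j^\top J}{\la-\la_j}.
\end{equation}
The wave matrix $\Phi(x,t,\la)$ is defined by $\Phi_x=U\Phi$, $\Phi_t=V\Phi$, $\Phi(0,0,\la)=I$. It has determinant $1$ and is holomorphic for $\la\neq\la_j$. At $t=0$ it is entire.

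A matrix $R(\la)$, holomorphic at $\infty$, will be called {\it normalized} if $\det R=1$ and
$$R(\infty)=G_r\equiv\begin{pmatrix}1&0\\-r&1\end{pmatrix},\qquad r=\lim_{\la\to\infty}\la R_{12}.$$
Normalized matrices form a group. By Liouville's theorem, the only entire one is $I$.

\begin{lemma}
Let $U,V$ be the Lax matrices of a solution of (\ref{kdv}), let $R(x,t,\la)$ be smooth and normalized, and set
$$\wt U=(R_x+RU)R^{-1},\qquad \wt V=(R_t+RV)R^{-1}.$$
Suppose that $\wt U$ and $\wt V-\alpha\sum_j\wt v_j\wt v_j^\top J/(\la-\wt\la_j)$ extend to entire functions of $\la$, where the sum is finite and $\wt v_{j,x}=\wt U(\wt\la_j)\wt v_j$. Then $\wt u=u+2r_x$ and the first components $\wt\phi_j$ of the $\wt v_j$ solve (\ref{kdv}) with the constants $\wt\la_j$. The Lax matrices of this solution are $\wt U,\wt V$.
\end{lemma}

\pf As $\la\to\infty$ we have
$$\wt U_{11}=-(\la+u)R_{12}R_{22}-R_{11}R_{21}+o(1)\to0,\qquad \wt U_{12}\to1,\qquad \wt U_{21}=-\la+O(1).$$
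Since $\wt U$ is entire and traceless, it has the form of $U$ with some potential $\wt u$. The entries $(1,2)$ and $(2,1)$ of $\wt UR=R_x+RU$ give
$$R_{22}=R_{11}+R_{12,x},\qquad(\wt u-u)R_{11}=(\la+u)R_{12,x}-R_{21,x}.$$
Letting $\la\to\infty$ we get $\wt u=u+2r_x$.

For traceless $X$,
\begin{equation}\label{conj}
(RXR^{-1})_{12}=R_{11}^2X_{12}-2R_{11}R_{12}X_{11}-R_{12}^2X_{21}.
\end{equation}
So $RPR^{-1}$ has the properties that characterize $P$, with $\wt u$ in place of $u$, and therefore $(RPR^{-1})_{12}=b(\wt u)$. The matrix $V-\la^{n+1}P$ is bounded at $\infty$, and its first row is $O(\la^{-1})$. Also $(R_tR^{-1})_{12}=O(\la^{-1})$. By (\ref{conj}), $\wt V_{12}=\la^{n+1}b(\wt u)+O(\la^{-1})$. The assumption on the poles now gives
$$\wt V_{12}=(\la^{n+1}b(\wt u))_+-\alpha\sum_j\frac{\wt\phi_j^2}{\la-\wt\la_j}.$$
The zero curvature equation is gauge invariant, so (\ref{zc}) yields the assertion. \eop

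\section{The binary Darboux matrix of Volterra type}

Fix a solution of degree $N$, called the seed, with wave matrix $\Phi$. Fix also numbers $\xi_1,\dots,\xi_m$, not necessarily distinct, outside $\{\la_1,\dots,\la_N\}$. Let $D$ be a union of open discs centred at the distinct $\xi_j$, whose closures are disjoint and contain no $\la_k$. We write $\Gamma=\p D$ and $\oint=(2\pi i)^{-1}\int_\Gamma$. Between functions of $\la$, the sign $\simeq$ means that the difference is holomorphic in $D$.

\medskip
(1) The Volterra operator.

The {\it data} of the transformation are $m$ arbitrary smooth functions $c_j:[0,T]\to\mathbb C^2$. They define a matrix $C(s,\la)$ of determinant $1$ by
\begin{equation}\label{C}
C_s=\alpha\sum_{j=1}^m\frac{c_j(s)c_j(s)^\top J}{\la-\xi_j}\,C,\qquad C(0,\la)=I .
\end{equation}
Let $c(s)$ be the $m\times2$ matrix with rows $c_j^\top$, and let $\Xi=\operatorname{diag}(\xi_j)$.

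For fixed $\tau\in[0,T]$ we equip $\mathcal H_\tau=L^2([0,\tau];\mathbb C^m)$ with the bilinear form $\langle g,h\rangle=\int_0^\tau g(s)^\top h(s)\,ds$, and take transposes with respect to it. An $m\times2$ matrix function of $s$, such as $c$, is regarded as a map $\mathbb C^2\to\mathcal H_\tau$. Define
\begin{equation}\label{A}
(Ah)(s)=\Xi h(s)+\alpha\,c(s)J\int_0^sc(s')^\top h(s')\,ds' .
\end{equation}
Then
\begin{equation}\label{AA}
(A^\top h)(s)=\Xi h(s)-\alpha\,c(s)J\int_s^\tau c(s')^\top h(s')\,ds',\qquad A-A^\top=\alpha\,cJc^\top .
\end{equation}
The spectra of $A$ and $A^\top$ lie in $\{\xi_j\}$. All operators in this section are also bounded on continuous functions, so we may evaluate at $s=\tau$. Put
$$Z(\la)=(\la-A)^{-1}c,\qquad Z^\sharp(\la)=(\la-A^\top)^{-1}c .$$

By (\ref{C}), the function $h=(\la-\Xi)^{-1}cJC$ satisfies $C(s,\la)=I+\alpha\int_0^sc^\top h$, and hence $(\la-A)h=cJ$. Thus
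\begin{equation}\label{Z}
Z(s,\la)=(\la-\Xi)^{-1}c(s)JC(s,\la)J^{-1}.
\end{equation}
In the rest of this section $C$ stands for $C(\tau,\la)$. We have
\begin{equation}\label{Cinv}
C=I+\alpha c^\top ZJ,\qquad C^{-1}=I-\alpha c^\top Z^\sharp J,\qquad ZJC^{-1}=Z^\sharp J .
\end{equation}
The second formula is $C^{-1}=J^{-1}C^\top J$. The third follows from the second and (\ref{AA}), because
$$ZJC^{-1}=(\la-A)^{-1}\big[(\la-A^\top)-(A-A^\top)\big]Z^\sharp J .$$

\medskip
(2) The eigenfunction and the potential.

Since $\Phi^\top J\Phi=J$, the matrix
$$k(\la,\mu)=\frac{\Phi(\la)^\top J\Phi(\mu)-J}{\la-\mu}$$
is holomorphic near $\overline D\times\overline D$. Define
\begin{equation}\label{FO}
F=\oint Z(\la)\Phi(\la)^\top d\la,\qquad
\mathcal K=\oint\!\!\oint Z(\la)k(\la,\mu)Z(\mu)^\top d\la\,d\mu,\qquad \Om=I+\alpha\mathcal K .
\end{equation}
The operator $\mathcal K$ is of trace class, being an integral of operators of rank at most two. It is symmetric because $k(\la,\mu)^\top=k(\mu,\la)$. By (\ref{Z}), $F(x,t;s)$ and the kernel $\mathcal K(x,t;s,s')$ are smooth and independent of $\tau$. At $(x,t)=(0,0)$ we have $F=c$ and $\Om=I$.

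We shall often use the rule $\oint\la Z(\la)g(\la)\,d\la=A\oint Z(\la)g(\la)\,d\la$, valid for $g$ holomorphic near $\overline D$.

\begin{lemma}
The columns of $F$ are $f$ and $f_x$, where
\begin{equation}\label{f}
f_{xx}+(A+u)f=0,\qquad \Om_x=-\alpha ff^\top,\qquad A\Om-\Om A^\top=\alpha FJF^\top .
\end{equation}
Moreover,
\begin{equation}\label{key}
\Phi C^{-1}\simeq-\alpha F^\top Z^\sharp J,\qquad
(\la-A)^{-1}FJ\Phi C^{-1}\simeq\Om Z^\sharp J .
\end{equation}
\end{lemma}

\pf The first equation in (\ref{f}) comes from $\Phi_x=U\Phi$ and the rule above. The second comes from
$$k_x=\Phi(\la)^\top J\,\frac{U(\mu)-U(\la)}{\la-\mu}\,\Phi(\mu)=-\Phi(\la)^\top\operatorname{diag}(1,0)\,\Phi(\mu).$$
The same rule gives $A\mathcal K-\mathcal KA^\top=FJF^\top-cJc^\top$. Together with (\ref{AA}) this is the third equation.

The function
$$Y(\la)=\oint Z(\mu)\frac{\Phi(\mu)^\top-\Phi(\la)^\top}{\la-\mu}\,d\mu$$
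is holomorphic in $D$, and $(\la-A)Y=F-c\,\Phi(\la)^\top$. We transpose this identity and apply it to $Z^\sharp$, which gives $\Phi c^\top Z^\sharp=F^\top Z^\sharp-Y^\top c$. With (\ref{Cinv}) this proves the first relation in (\ref{key}).

Next, $(\la-A)^{-1}F=Z\Phi^\top+Y$. By (\ref{Cinv}) and the first relation,
\begin{equation}\label{mid}
(\la-A)^{-1}FJ\Phi C^{-1}=Z^\sharp J+YJ\Phi C^{-1}\simeq(I-\alpha YJF^\top)Z^\sharp J .
\end{equation}
Now
$$\mathcal K+Y(\la)JF^\top=\oint\!\!\oint Z(\mu)\Big[k(\mu,\nu)+\frac{\Phi(\mu)^\top-\Phi(\la)^\top}{\la-\mu}J\Phi(\nu)\Big]Z(\nu)^\top d\mu\,d\nu .$$
The bracket is holomorphic in its three variables and vanishes at $\la=\nu$, so it is divisible by $\la-\nu$. Hence the integral equals $Q(\la)(\la-A^\top)$, with $Q$ holomorphic in $D$. It follows that $(\mathcal K+YJF^\top)Z^\sharp=Qc\simeq0$. Substitution in (\ref{mid}) proves the second relation. \eop

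(3) The Darboux matrix.

Where $\det\Om\ne0$, put
\begin{equation}\label{R}
X(\la)=(\la-A)^{-1}F,\qquad \wh R(\la)=I+\alpha F^\top\Om^{-1}X(\la)J .
\end{equation}

\begin{lemma}
We have $\det\wh R=1$ and $\lim_{\la\to\infty}\la\wh R_{12}=\p_x\ln\det\Om$, and
\begin{equation}\label{two}
\wh R(\mu)^\top J\wh R(\la)=J+\alpha(\mu-\la)JX(\mu)^\top\Om^{-1}X(\la)J .
\end{equation}
The matrix $\wh E=\wh R\Phi C^{-1}$ is holomorphic in $D$. The transpose of $\wh E(\xi_j)c_j(\tau)$ is the $j$-th row of $(\Om^{-1}F)(\tau)$.
\end{lemma}

\pf By (\ref{f}), $\alpha\Om^{-1}FJF^\top\Om^{-1}=\Om^{-1}A-A^\top\Om^{-1}$. Therefore
\begin{equation}\label{int}
\Om^{-1}FJ\wh R(\la)=(\la-A^\top)\Om^{-1}X(\la)J .
\end{equation}
Multiply $\wh R(\mu)^\top=I-\alpha JX(\mu)^\top\Om^{-1}F$ by $J\wh R(\la)$, and use (\ref{int}) and $F^\top=X(\mu)^\top(\mu-A^\top)$. The result is (\ref{two}). Taking $\mu=\la$ gives $\det\wh R=1$. Further,
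$$\lim_{\la\to\infty}\la\wh R_{12}=-\alpha f^\top\Om^{-1}f=\operatorname{tr}(\Om^{-1}\Om_x).$$

By (\ref{key}), $\wh E\simeq-\alpha F^\top Z^\sharp J+\alpha F^\top Z^\sharp J=0$, so $\wh E$ is holomorphic in $D$. Finally, multiply (\ref{int}) by $\Phi C^{-1}$ and use (\ref{key}) again. This gives
$$\Om^{-1}FJ\wh E(\la)=cJ+(\la-A^\top)h(\la)$$
with $h$ holomorphic in $D$. At $s=\tau$ the last term is $(\la-\Xi)h(\tau,\la)$, whose $j$-th row vanishes at $\la=\xi_j$. So the $j$-th row $g_j^\top$ of $(\Om^{-1}F)(\tau)$ satisfies $g_j^\top J\wh E(\xi_j)=c_j(\tau)^\top J$. As $\det\wh E=1$, this means $g_j=\wh E(\xi_j)c_j(\tau)$. \eop

\section{The Volterra binary Darboux transformation for the KdV hierarchy with sources}

The new sources appear when the length $\tau$ of the interval is taken to be the time $t$.

\begin{theorem}
Let $u,\phi_1,\dots,\phi_N$ solve (\ref{kdv}), and let $c_1,\dots,c_m$ be any smooth data. Take $\tau=t$ in (\ref{A}) and (\ref{FO}), and let $W(x,t)$ be the Fredholm determinant of $\Om(x,t)$ on $\mathcal H_t$. Wherever $W\ne0$, the functions
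\begin{subequations}\label{DT}
\begin{align}
\wt u&=u+2\p_x^2\ln W,\\
\wt\phi_k&=\phi_k+\alpha f^\top\Om^{-1}(\la_k-A)^{-1}(f_x\phi_k-f\phi_{k,x}),\qquad k=1,\dots,N,\\
\wt\phi_{N+j}&=(\Om^{-1}f)_j\big|_{s=t},\qquad j=1,\dots,m,
\end{align}
\end{subequations}
solve (\ref{kdv}) with degree $N+m$ and $\la_{N+j}=\xi_j$. We have $W(x,0)=1$ and $\wt u(x,0)=u(x,0)$. On any rectangle $\mathcal I'\times[0,T']$ with $0\in\mathcal I'$ where $W\neq0$, the new wave matrix is
\begin{equation}\label{fact}
\Psi=R\Phi=E\,C(t,\la),
\end{equation}
where $R$ is normalized and holomorphic for $\la\ne\xi_j$, and $E$ is holomorphic in $D$. Moreover $\wt v_k=R(\la_k)v_k$ and $\wt v_{N+j}=E(\xi_j)c_j(t)$.
\end{theorem}

\pf The substitution $s=t\sigma$ makes $\Om$ a smooth family of operators on a fixed space, so all the quantities are smooth in $(x,t)$. At $t=0$ we have $W=1$ and $\wh R=I$. Put $r=\p_x\ln W$, $R=G_r\wh R$ and $E=G_r\wh E$. By Lemma 3.2, $R$ is normalized and $R\Phi=EC$. Define $\wt v_k$ and $\wt v_{N+j}$ as in the statement, and $\wt U,\wt V$ as in Lemma 2.1.

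Outside $D$, $\wt U$ is holomorphic. There the only singularities of $\wt V$ are simple poles at the $\la_k$, where the $k$-th source contributes the residue
$$\alpha R(\la_k)v_kv_k^\top JR(\la_k)^{-1}=\alpha\wt v_k\wt v_k^\top J .$$
Inside $D$ we use $R\Phi=EC$ and $C_x=0$ to write
$$\wt U=E_xE^{-1},\qquad\wt V=E_tE^{-1}+EC_tC^{-1}E^{-1}.$$
Hence $\wt U$ is entire. By (\ref{C}), the principal part of $\wt V$ in $D$ is $\alpha\sum_j\wt v_{N+j}\wt v_{N+j}^\top J/(\la-\xi_j)$.

The equations $\wt v_{j,x}=\wt U(\la_j)\wt v_j$ follow from $R_x+RU=\wt UR$ for $j\le N$, and from $E_x=\wt UE$ for $j>N$. So Lemma 2.1 applies. The factor $G_r$ does not change first components, and so (\ref{R}) and Lemma 3.2 give (\ref{DT}). \eop

\noindent{\bf Remark.} Let $m=1$ and $c_1(s)=\gamma(s)v$ with a constant vector $v$. The integral term in (\ref{A}) then vanishes and $\mathcal K$ has rank one. Let $g$ be the first component of $\Phi(\xi_1)v$ and let $\omega=-v^\top k(\xi_1,\xi_1)v$, so that $\omega_x=g^2$. Then (\ref{DT}) becomes
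$$\wt u=u+2\p_x^2\ln(e+\omega),\qquad\wt\phi_{N+1}^{\,2}=\frac{e_t\,g^2}{\alpha(e+\omega)^2},\qquad e(t)=-\Big(\alpha\int_0^t\gamma^2ds\Big)^{-1}.$$
This is the formula of \cite{zsx}, with $e(0)=\infty$ because the initial value of $u$ is kept. The same formula with $e(t)=\exp(\alpha t)$ is the second binary DT of \cite{zms}. The new freedom in Theorem 4.1 is that the direction of $c_j$ may move.

\medskip
As an example, take $u=0$, $N=0$, $m=1$, $\xi_1=0$, $\alpha=-1$ and $c_1(s)=(1,\kappa^2s)^\top$ with $\kappa>0$. Then $(Ah)(s)=-\kappa^2\int_0^s(s-s')h(s')ds'$ and $\Phi=\exp((x+\la^nt)U)$. Consequently
$$f=\cos\big(\sqrt A\,(x+A^nt)\big)\,1+\frac{\sin\big(\sqrt A\,(x+A^nt)\big)}{\sqrt A}\,\kappa^2s .$$
At $t=0$ the power series sum to Bessel functions:
\begin{equation}\label{ex}
f(x,0;s)=\frac{1+\kappa}2\,I_0(2\sqrt{\kappa xs})+\frac{1-\kappa}2\,J_0(2\sqrt{\kappa xs}).
\end{equation}
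We return to this family in sections 5 and 6.

\section{The inverse transformation and the general solution}

In this section $\mathcal I$ is compact. Let $\mathcal B$ be the Banach algebra of $2\times2$ matrix functions on $\Gamma$ that are H\"older continuous with exponent $\frac12$. The Cauchy integral splits it into closed subalgebras, $\mathcal B=\mathcal B_+\oplus\mathcal B_-$ (see \cite{cg}). The elements of $\mathcal B_+$ extend holomorphically to $D$. Those of $\mathcal B_-$ extend to the exterior of $D$ and vanish at $\infty$.

By the inverse function theorem, each $X\in\mathcal B$ close to $I$ has a factorization $X=X_-X_+$ with $X_-\in I+\mathcal B_-$ and $X_+\in\mathcal B_+$. The factors are close to $I$ and depend analytically on $X$. The same holds for the opposite order of the factors. If $\det X=1$, Liouville's theorem shows that both factors have determinant $1$.

\medskip
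(1) Removal of sources.

\begin{theorem}
Let $\wt u,\wt\phi_1,\dots,\wt\phi_{N+m}$ be any solution of (\ref{kdv}) of degree $N+m$, where none of the numbers $\xi_j=\la_{N+j}$ belongs to $\{\la_1,\dots,\la_N\}$. For some $T'>0$, on $\mathcal I\times[0,T']$ it is the transform (\ref{DT}) of exactly one pair consisting of a seed of degree $N$ and data $c_1,\dots,c_m$. In particular, every solution with sources is, for small $t$, the transform of exactly one solution of $u_t=K_n[u]$.
\end{theorem}

\pf Let $\Psi$ be the wave matrix of the given solution and $\wt U,\wt V$ its Lax matrices.

We first find the seed. As $t\to0$, $\Psi(x,t)\Psi(x,0)^{-1}$ tends to $I$ in $\mathcal B$, uniformly in $x\in\mathcal I$. For small $t$ we factor it as $X_-X_+$. Put $r=\lim_{\la\to\infty}\la(X_-)_{12}$ and $R=X_-G_r$. Then $R$ is smooth and normalized, and $R=I$ at $t=0$. The matrix
$$\Phi=R^{-1}\Psi=G_r^{-1}X_+\Psi(x,0)$$
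extends holomorphically to $D$, because $\Psi(x,0)$ is entire. By Morera's theorem it is holomorphic across $\Gamma$. So $\Phi_x\Phi^{-1}$ is entire. The only singularities of $\Phi_t\Phi^{-1}$ are the poles $\alpha v_kv_k^\top J/(\la-\la_k)$, $k\le N$, with $v_k=R(\la_k)^{-1}\wt v_k$. Lemma 2.1, applied to $R^{-1}$, shows that $\Phi$ is the wave matrix of a solution of degree $N$.

We next find the data. Factor $\Psi(0,t)=E_0C$, with $E_0\in\mathcal B_+$ and $C\in I+\mathcal B_-$. In the identity
$$C_tC^{-1}=E_0^{-1}\wt V(0,t)E_0-E_0^{-1}E_{0,t}$$
the left side belongs to $\mathcal B_-$ and the right side is meromorphic in $D$. Both sides therefore equal the sum of the principal parts in $D$. By (\ref{V}), $C$ solves (\ref{C}) with
$$c_j(t)=E_0(t,\xi_j)^{-1}\wt v_{N+j}(0,t).$$
The matrix $E=\Psi C^{-1}$ solves $E_x=\wt UE$ with $E(0,t)=E_0$. Hence it is holomorphic in $D$, and $\wt v_{N+j}=E(\xi_j)c_j$ for all $x$.

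Now apply Theorem 4.1 to this seed and these data. After a decrease of $T'$ we have $W\ne0$, and we obtain $R'\Phi=E'C$. Then $R'R^{-1}=E'E^{-1}$ is entire and normalized, so $R'=R$ and $E'=E$. The transform thus has the wave matrix $\Psi$ and the sources $\wt v_j$, which means that it is the given solution.

For uniqueness, suppose that two pairs give the same solution. By (\ref{fact}), $R\Phi=R'\Phi'$ and $EC=E'C'$. Then $R^{-1}R'=\Phi\Phi'^{-1}$ is entire and normalized, and $C'C^{-1}=E'^{-1}E$ is entire and equal to $I$ at $\infty$. Both are therefore $I$. It follows that $\Phi$, $v_k=R(\la_k)^{-1}\wt v_k$ and $c_j=E(\xi_j)^{-1}\wt v_{N+j}$ are the same for the two pairs. \eop

(2) Prescribed boundary values of the sources.

\begin{theorem}
Let a seed and smooth functions $d_j:[0,T]\to\mathbb C^2$, $j=1,\dots,m$, be given. For small $t$ there is exactly one choice of data for which the transform (\ref{DT}) satisfies $\wt v_{N+j}(0,t)=d_j(t)$ for all $j$.
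\end{theorem}

\pf For small $t$ and $C\in I+\mathcal B_-$ close to $I$, factor $\Phi(0,t)C^{-1}=X_-X_+$. Put $\mathcal E[t,C]=G_rX_+$, where $r=\lim_{\la\to\infty}\la(X_-^{-1})_{12}$. This is a smooth function of $(t,C)$ with values in $\mathcal B_+$. If $C$ comes from (\ref{C}), the uniqueness argument above shows that $\mathcal E[t,C(t)]$ is the matrix $E(0,t)$ in (\ref{fact}). The required condition is thus
$$c_j(t)=\mathcal E[t,C(t)](\xi_j)^{-1}d_j(t).$$
On substituting this into (\ref{C}) we get an ordinary differential equation in $I+\mathcal B_-$ with a smooth right side. It has a unique local solution with $C(0)=I$, and this solution is smooth. \eop

Take $N=0$ in the last two theorems, and fix $u_0$ and $d_j$. Consider the problem with sources under the conditions $\wt u(x,0)=u_0(x)$ and $\wt v_j(0,t)=d_j(t)$. For small $t$, its solutions are in one-to-one correspondence with those of $u_t=K_n[u]$, $u(x,0)=u_0(x)$.

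\medskip
(3) The range of the finite transformations.

We say that a solution is {\it of finite type} if its wave matrix has the form $R\,\Phi\,R(0,0,\la)^{-1}$, where $\Phi$ is the wave matrix of a source-free solution and $R$ is rational in $\la$ with $\det R\not\equiv0$. Any finite sequence of the transformations in \cite{zms,zsx}, applied to a source-free solution, gives a solution of finite type.

Suppose that the $\la_j$ are distinct, and let $V_j$ be the constant term in the Laurent series of $V$ at $\la_j$. Define
\begin{equation}\label{sig}
\sigma_j(t)=v_j^\top J\,(v_{j,t}-V_jv_j)\big|_{x=0}.
\end{equation}

\begin{theorem}
For a solution of finite type, $\sigma_j\equiv0$ for all $j$. Conversely, suppose that $\sigma_j\equiv0$ and $v_j(0,t)\ne0$ for all $j$ and $t$. Then the solution is of finite type for small $t$, with a matrix $R$ that has at most simple poles.
\end{theorem}

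\pf We work at $x=0$, and write $\Psi$ for the wave matrix and $v=v_j$.

Suppose that the solution is of finite type and that $\sigma_j\neq0$ on an interval. Then $v\ne0$ there. For each $t$ the series $\Psi=\sum_l\Psi_l(t)(\la-\la_j)^l$ has finitely many negative terms. By Baire's theorem their number is bounded on a subinterval. Let $l$ be the least index with $\Psi_l\not\equiv0$ on that subinterval. After shrinking it, we have $y=\Psi_lw\ne0$ for some constant vector $w$. The two lowest orders of $\Psi_t=V\Psi$ give
$$vv^\top Jy=0,\qquad y_t=V_jy+\alpha vv^\top J\Psi_{l+1}w .$$
The first equation means that $y=\rho(t)v$ with $\rho\neq0$. Multiplying the second by $v^\top J$ we obtain $\rho\sigma_j=0$, a contradiction.

For the converse, choose a smooth matrix $G(t)$ with determinant $1$ and first column $v$. The principal part of $G^{-1}VG-G^{-1}G_t$ at $\la_j$ lies in the entry $(1,2)$. The entry $(2,1)$ takes the value $\sigma_j=0$ at $\la_j$. So conjugation by $S=\operatorname{diag}(\la-\la_j,1)$ makes this matrix holomorphic at $\la_j$. Hence $SG(t)^{-1}\Psi(0,t)G(0)S^{-1}$ is holomorphic there, and $\Psi(0,t)$ has at most a simple pole. The same holds for all $x$, since $U$ is entire. Now remove all the sources by Theorem 5.1. The matrix $R=\Psi\Phi^{-1}$ has at most simple poles and is holomorphic at $\infty$, so it is rational. \eop

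For a source-free seed, insert $\wt V=E_tE^{-1}+EC_tC^{-1}E^{-1}$ and $\wt v_j=E(\xi_j)c_j$ in (\ref{sig}). The terms with $E_t$ cancel, and those with $E_\la$ vanish because $\wt v_j^\top J\wt v_j=0$. There remains
$$\sigma_j=c_j^\top Jc_{j,t}+\alpha\sum_{k\ne j}\frac{(c_j^\top Jc_k)^2}{\xi_j-\xi_k}.$$
With $c_j=(1,q_j)^\top$ this is a system of ordinary differential equations for the $q_j$. So for small $t$ the $\sigma_j$ can be any prescribed smooth functions, and the finite transformations miss one arbitrary function per source. In the example of section 4, $\sigma_1=-\kappa^2$, so none of those solutions is of finite type.

\section{The regular solutions on the whole line}

In this section $N=0$ and $\beta=-\alpha>0$. The seed $u$ is a real solution of $u_t=K_n[u]$ on $\mathbb R\times[0,T]$, bounded together with all its $x$-derivatives. Schwartz class and smooth periodic solutions are examples. The $\xi_j$ and $c_j$ are real, so $A$, $F$ and $\Om$ are real.

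We now allow the $c_j$ to be bounded and measurable. The definitions of section 3 keep their meaning, and so do all its identities except the evaluation at $s=\tau$. Unless otherwise stated, $\Om$ acts on $\mathcal H_T$. Thus $W(x,t)$ is the determinant of the compression of $\Om(x,t)$ to $\mathcal H_t$.

Let $L=-\p_x^2-u(x,0)$ on $(-\infty,0]$. For $\la$ in the upper half-plane $\mathbb C_+$, let $\psi_\la$ be the square integrable solution of $L\psi=\la\psi$ with $\psi_\la(0)=1$. Put
$$M_0(\la)=-\psi_\la'(0),\qquad w=(1,-M_0)^\top,\qquad y(t,\la)=JC(t,\la)w,\qquad M_t=y_1/y_2 .$$
Here $M_0$ is the Weyl function of the initial potential. By a Herglotz function we mean a holomorphic map of $\mathbb C_+$ into the closed upper half of the Riemann sphere.

\medskip
(1) The criterion for regularity.

\begin{lemma}
Suppose that $\int_{-\infty}^0\langle h,f(x,t)\rangle^2dx$ is a bounded quadratic form of real $h\in\mathcal H_T$ for one value of $t$. Then it is bounded for every $t$, and the form
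$$\Om_\infty=\Om(x,t)-\beta\int_{-\infty}^xf(x',t)f(x',t)^\top dx'$$
depends neither on $x$ nor on $t$.
\end{lemma}

\pf Write $V=\sum_l\la^lV^{(l)}$, a finite sum with bounded coefficients. From (\ref{FO}) and
$$k_t=\Phi(\la)^\top J\,\frac{V(\mu)-V(\la)}{\la-\mu}\,\Phi(\mu)$$
we obtain
\begin{equation}\label{time}
F_t=\sum_lA^lF\,V^{(l)\top},\qquad\Om_t=\sum_{i,l}A^iF\,\Theta_{il}\,(A^lF)^\top .
\end{equation}
Both sums are finite, and the $2\times2$ matrices $\Theta_{il}(x,t)$ are bounded.

Let $t_0$ be the given time. We have $\langle h,f_{xx}\rangle=-\langle A^\top h,f\rangle-u\langle h,f\rangle$. So at $t_0$ the $L^2(-\infty,0)$ norm of $\langle h,f_{xx}\rangle$ is $O(\|h\|)$, and by interpolation so is that of $\langle h,f_x\rangle$. Put
$$\nu_a(t)=\sup_{\|h\|=1}\|h^\top F(\cdot,t)\|_{L^2(-a,0)} .$$
By (\ref{time}), $\nu_a(t)\le\nu_a(t_0)+\text{const}\,\big|\int_{t_0}^t\nu_a\big|$, with a constant independent of $a$. Gronwall's inequality bounds $\nu_a(t)$ uniformly in $a$ and $t$, which proves the first claim.

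By (\ref{f}), $\Om_\infty$ does not depend on $x$ and is the weak limit of $\Om(x,t)$ as $x\to-\infty$. By (\ref{time}), $\langle h,\Om_th\rangle$ is integrable over $(-\infty,0)\times[0,T]$. Hence $\langle h,(\Om(x,t)-\Om(x,0))h\rangle$ is integrable over $x<0$, and its limit at $-\infty$ must be zero. \eop

\begin{theorem}
The following conditions are equivalent.
\begin{itemize}
\item[(a)] $W(x,t)\ne0$ on $\mathbb R\times[0,T]$.
\item[(b)] $\beta\int_{-\infty}^0\langle h,f(x,0)\rangle^2dx\le\langle h,h\rangle$ for all real $h\in\mathcal H_T$.
\item[(c)] $M_T$ is a Herglotz function.
\end{itemize}
In particular, regularity depends only on the data and on $u(x,0)$ for $x\le0$, and not on $n$.
\end{theorem}

\pf (a)$\Rightarrow$(b). Let $P_t$ be the projection of $\mathcal H_T$ onto $\mathcal H_t$. The operators $I+\alpha P_t\mathcal K(x,t)P_t$ are self-adjoint and invertible. They are norm continuous in $(x,t)$, since $\mathcal K$ is compact, and equal to $I$ at $t=0$. So they are all positive. In particular
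$$\Om(x,T)=\Om(0,T)-\beta\int_x^0f(x',T)f(x',T)^\top dx'>0\qquad\text{for all }x<0.$$
Lemma 6.1 applies and gives $\Om_\infty\ge0$. At $(x,t)=(0,0)$ this is (b).

(b)$\Rightarrow$(a). By Lemma 6.1, $\Om(x,t)=\Om_\infty+\beta\int_{-\infty}^xff^\top$ with $\Om_\infty\ge0$. Suppose that $\langle h,\Om(x_1,t_1)h\rangle=0$. Then $\langle h,f(x,t_1)\rangle=0$ for $x\le x_1$. Repeated use of $f_{xx}=-(A+u)f$ gives $h^\top A^lF(x_1,t_1)=0$ for all $l$. The linear equations for $F$ in (\ref{f}) and (\ref{time}) preserve the closed $A$-invariant subspace $\{g:\langle h,A^lg\rangle=0\text{ for all }l\}$. Hence $h^\top A^lF=0$ for all $(x,t)$.

The formulas for $\Om_x$ and $\Om_t$ now show that $\langle h,\Om h\rangle$ is constant. Its value at $(0,0)$ is $\langle h,h\rangle$, so $h=0$. Thus $\Om(x,t)$ and all its compressions are strictly positive, and $W>0$.

To compare (b) with (c), we use Hermitian inner products $(\cdot,\cdot)$ and put $\eta_\la=Z(\la)Jw(\la)$. At $(x,t)=(0,0)$ we have $\wh R=C$. So (\ref{two}) and Green's formula give
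\begin{equation}\label{pick}
\frac{y(T,\mu)^*Jy(T,\la)}{\la-\bar\mu}=(\psi_\la,\psi_\mu)-\beta(\eta_\la,\eta_\mu),\qquad\la,\mu\in\mathbb C_+ .
\end{equation}
The numerator on the left equals $y_2(\la)\overline{y_2(\mu)}\,\big(M_T(\la)-\overline{M_T(\mu)}\big)$. Hence (c) holds if (\ref{pick}) is nonnegative for $\mu=\la$. Conversely, by the Nevanlinna--Pick theorem, (c) implies that (\ref{pick}) is a positive semidefinite kernel.

Let $S_0g=\int_{-\infty}^0f(x,0)g(x)\,dx$. For $g\in H^2(-\infty,0)$ with bounded support, integration by parts gives
\begin{equation}\label{green}
S_0Lg-AS_0g=cJ\,(g(0),g'(0))^\top .
\end{equation}
Condition (b) says that $S_0$ extends to $L^2(-\infty,0)$ with $\beta\|S_0\|^2\le1$.

(b)$\Rightarrow$(c). By continuity, (\ref{green}) holds on all of $H^2(-\infty,0)$. With $g=\psi_\la$ it gives $S_0\psi_\la=\eta_\la$. So (\ref{pick}) is nonnegative for $\mu=\la$.

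(c)$\Rightarrow$(b). Let $L_0$ be $L$ with the Dirichlet condition at $0$. In the spectral representation of $L_0$, the function $\psi_\la$ is, up to sign, the Cauchy kernel with pole $\la$. Since $L_0$ is bounded below, analytic continuation in $\la$ shows that the $\psi_\la$, $\la\in\mathbb C_+\setminus\{i\}$, span a dense subspace of $L^2$. Also
$$(L_0-i)^{-1}\psi_\la=\frac{\psi_\la-\psi_i}{\la-i},\qquad H^2=\operatorname{dom}L_0+\mathbb C\psi_i .$$
Hence the span of all the $\psi_\la$ is dense in $H^2$.

As (\ref{pick}) is positive semidefinite, the rule $S\psi_\la=\eta_\la$ defines an operator $S:L^2\to\mathcal H_T$ with $\beta\|S\|^2\le1$. It satisfies (\ref{green}) for $g=\psi_\la$, and therefore for all $g\in H^2$.

Fix $a>0$ and consider $\Delta=S-S_0$ on $L^2(-a,0)$. For $g$ in this space let $Qg$ be the solution of $LQg=g$ that vanishes for $x\le-a$. Then $\Delta g=\Delta LQg=A\Delta Qg$, so $\Delta=A^l\Delta Q^l$ for every $l$. The Volterra operator $Q$ is quasinilpotent and $A$ is bounded, so $\Delta=0$. Since $a$ is arbitrary, (b) follows. \eop

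(2) Sources at a single energy.

We use the following theorem of de Branges \cite{db}, in the form of \cite[Theorem 5.1]{rem}. Call $H(\theta)$, $\theta\ge0$, a trace normed Hamiltonian if it is a measurable real symmetric $2\times2$ matrix with $H\ge0$ and $\operatorname{tr}H=1$. For $z\in\mathbb C_+$, the system $y'=zJHy$ has, up to a factor, one nonzero solution with $\int_0^\infty y^*Hy\,d\theta<\infty$. The ratio $y_1(0)/y_2(0)$ is the Weyl function of $H$. The theorem states that passing to the Weyl function is a bijection from trace normed Hamiltonians, identified when equal almost everywhere, onto Herglotz functions.

For real $\xi$, the function $z\mapsto M_0(\xi-1/z)$ is Herglotz. We denote its Hamiltonian by $H_\xi$.

\begin{theorem}
Let $\xi_1=\dots=\xi_m=\xi$, and put
$$H(t)=\beta\sum_{j=1}^mc_j(t)c_j(t)^\top,\qquad\theta(t)=\int_0^t\operatorname{tr}H\,ds .$$
Then $W\ne0$ on $\mathbb R\times[0,T]$ if and only if
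\begin{equation}\label{H}
H(t)=\theta'(t)H_\xi(\theta(t))\qquad\text{for almost all }t\in[0,T].
\end{equation}
\end{theorem}

\pf Put $z=-1/(\la-\xi)$, which maps $\mathbb C_+$ onto itself. By (\ref{C}), $y_t=zJHy$. Taking $\theta$ as the independent variable, we may assume that $\operatorname{tr}H=1$.

If (\ref{H}) holds, then $y$ is the square integrable solution for $H_\xi$, because $y_1(0)/y_2(0)=M_0$. So $M_T$, as a function of $z$, is the Weyl function of $H_\xi(T+\cdot)$, and it is Herglotz.

Conversely, if $M_T$ is Herglotz, continue $H$ beyond $T$ by the Hamiltonian of $M_T$. The Weyl function of the resulting Hamiltonian is $M_0(\xi-1/z)$. By uniqueness that Hamiltonian is $H_\xi$. Theorem 6.1 now gives the assertion. \eop

Thus, of the $2m$ functions that are free locally, regularity on the line leaves only the intensity $\theta'$ in $H$. The potential $\wt u$ depends on the data only through $H$, since $H$ determines $C$ and $C$ determines $R$ in (\ref{fact}).

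\begin{corollary}
Let $\xi$ be any real number and let $\theta'\ge0$ be any bounded measurable function on $[0,T]$. The problem
$$\wt u_t=K_n[\wt u]+2\beta\,\p_x|\phi|^2,\qquad\phi_{xx}+(\xi+\wt u)\phi=0,\qquad\wt u(x,0)=u(x,0)$$
has a solution on all of $\mathbb R\times[0,T]$, given by $\wt u=u+2\p_x^2\ln W$ with data satisfying (\ref{H}). The function $\wt u$ is real, smooth in $x$ and Lipschitz in $t$, locally uniformly in $x$. The equations hold for almost all $t$, and $\phi(\cdot,t)\not\equiv0$ whenever $\theta'(t)>0$. If the seed and $\theta'$ satisfy the assumptions for every $T$, the solution exists for all $t\ge0$.
\end{corollary}

\pf Take $m=2$, and let $c_1,c_2$ be the columns of the square root of $\beta^{-1}\theta'H_\xi(\theta)$. By Theorem 6.2, $W\ne0$ everywhere. Define the real functions $\wt\phi_j$ as the first components of $E(\xi)c_j(t)$, and put $\phi=\wt\phi_1+i\wt\phi_2$.

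Approximate the $c_j$, boundedly and almost everywhere, by smooth real data. The corresponding $C$ converge uniformly on $[0,T]\times\Gamma$, and the $Z$ converge in $L^2$, uniformly on $\Gamma$. So $F$ converges in $L^2$ and $\mathcal K$ in trace norm, together with all $x$-derivatives and locally uniformly in $(x,t)$. On a compact rectangle the approximating determinants are therefore eventually nonzero. There $\wt u$ and $E$ converge uniformly with all $x$-derivatives; for $E(\xi)$ we use Cauchy's formula.

Theorem 4.1 applies to the approximations. After integration in $t$, its equations pass to the limit by dominated convergence. The claim about $\phi$ holds because $(\phi,\phi_x)^\top=E(\xi)(c_1+ic_2)$ and $\det E=1$. The last claim holds because $H_\xi$ is defined on all of $[0,\infty)$ and the construction does not depend on $T$. \eop

In the example of section 4, formula (\ref{ex}) for $\kappa=1$ and $x<0$ reads $f=J_0(2\sqrt{|x|s})$. This is the kernel of the unitary Hankel transform on $L^2(0,\infty)$. So (b) holds with equality, and the solution is regular. For $\kappa\ne1$, the second term of (\ref{ex}) grows like $\exp(2\sqrt{\kappa|x|s})$, up to a power, as $x\to-\infty$. Then (b) fails for $h=1$, and $W$ has zeros at arbitrarily small positive times.

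\medskip
\noindent{\bf Remark.} Theorems 5.1 and 5.2 are local in time. The uniqueness in Theorem 6.2 is among the transforms of the given seed. Corollary 6.1 needs no decay of the seed and no assumption on its spectrum near $\xi$, but it makes no assertion about the decay of $\wt u$ or the continuity of $\phi$ in $t$.

\end{document}
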